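\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Exact Dimension of Contrastive Embeddings:\\ Triplets on $n$ Items Need $n-2$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Suppose that each of $n$ items ranks the others by distance, with no ties. How many Euclidean dimensions does it take to reproduce these rankings? Chatziafratis and Indyk called this number the \emph{triplet dimension} and proved that it can be as large as $(\frac12-o(1))n$. A classical theorem of Guttman and Lingoes shows that it is at most $n-2$. We close this gap.

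We prove the following:
\begin{itemize}
\item \textbf{Exact Bound on Triplet Dimension:} For every $n\ge3$, an explicit $n$-point metric with distinct distances has triplet dimension $n-2$. The worst-case \emph{ordinal} dimension, for which all pairs of distances are compared, is therefore $n-2$ as well. This answers a question of Bilu and Linial. The best previous lower bound for their problem was $\lfloor n/2\rfloor+1$.
\item \textbf{Unit Vectors and Typical Instances:} If the items must be mapped to unit vectors, the exact answer is $n-1$. Without this restriction, almost all triplet orders still need $(1-o(1))n$ dimensions.
\item \textbf{Partial Sets of Triplets:} We determine the worst-case dimension for $m$ consistent triplets to within one, and exactly for infinitely many $m$; it is $\sqrt{2m}+O(1)$. Preserving the rankings made by $k$ terminals, or the order of the top-$k$ nearest neighbors, can require $k-1$ dimensions.
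\end{itemize}
The main proof is spectral. It shows that the order of the entries of a symmetric matrix can, by itself, force its top eigenvalue on the zero-sum hyperplane to be simple.
\end{abstract}

\newpage
\tableofcontents
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

An ordinal embedding represents items by points so that distances appear in a prescribed order, while their lengths are left free. The smallest unit of such information is a \emph{triplet}, which says which of two items is nearer to a third one, the \emph{anchor}. Triplets are a standard form of data in contrastive learning, crowdsourcing and psychometrics. Since an order carries far less information than a table of distances, one may hope that it fits into far fewer dimensions. Two known facts frame this hope:
\begin{itemize}
\item Any strict order of the distances among $n\ge3$ items can be realized in $\R^{n-2}$ \citep{guttman,lingoes}. This saves just one dimension, since any $n$ Euclidean points lie in an affine space of dimension $n-1$.
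\item Some instances need about $n/2$ dimensions. This was shown by \citet{bilu} when all pairs of distances are compared, and by \citet{ci} when only triplets are compared.
\end{itemize}

\paragraph{Computational Task.} We are given the outcomes of all triplet comparisons in a metric with distinct distances, and we must reproduce them in as few dimensions as possible. The facts above leave the following question:
\begin{center}
\emph{Can we always save a constant fraction of the dimensions, or even a second dimension?}
\end{center}

\paragraph{Our Contribution.} The answer is no. Number the items $1,\dots,n$ and require that
\begin{equation}\label{eq:star}
\delta(i,j)>\delta(j,k)>\delta(i,k)\qquad\text{for all } i<j<k. \tag{$*$}
\end{equation}
The first inequality is a triplet anchored at $j$, and the second is a triplet anchored at $k$. We prove that Euclidean points satisfying \eqref{eq:star} span at least $n-2$ dimensions (Sec.~\ref{sec:exact}). We then treat unit vectors (Sec.~\ref{sec:sphere}), typical instances (Sec.~\ref{sec:typical}) and partial sets of triplets (Sec.~\ref{sec:partial}).

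\subsection{Related Work}

Call a metric \emph{tie-free} if different pairs of items have different distances. Let $\mathrm{trip}(n)$ and $\mathrm{ord}(n)$ be the largest triplet dimension and the largest ordinal dimension of a tie-free $n$-point metric (Definition~\ref{def:dim}). Clearly $\mathrm{trip}(n)\le\mathrm{ord}(n)$.

The upper bound $\mathrm{ord}(n)\le n-2$ comes from multidimensional scaling. It is due to Guttman, with a spectral proof by Lingoes \citep{guttman,lingoes}; a geometric proof was given by \citet{am}.

For lower bounds, \citet{bilu} proved $\mathrm{ord}(n)\ge\lfloor n/2\rfloor$. They also showed, by counting sign patterns of polynomials, that almost every order needs $(\frac12-o(1))n$ dimensions, and they asked whether the gap to the upper bound can be closed. Our starting point is the main theorem of \citet[Theorem~3.1]{ci}, which uses counting to show that $\mathrm{trip}(n)>n/(2+\kappa)$ for every $\kappa>0$ and all large $n$. This is still the bound quoted in the recent work of \citet{acl}.

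The equality $\mathrm{ord}(n)=n-2$ was claimed by \citet{am}. However, \citet{mrr} found an error in the proof of the lower bound and realized the proposed conditions in $\R^{n-3}$ for every $n\ge7$. \citet{mmrr} record the equality as open for $n\ge7$. The best general lower bound they give is $\mathrm{ord}(n)\ge\lfloor n/2\rfloor+1$ for $n\ge5$, derived from \citet{maehara}. Exact answers are known for two related problems. Ordering the distances between a set of $k$ items and a larger set can require $k$ dimensions \citep{mrr}, and jointly ordering the distances inside two disjoint sets of $k$ items can require $k-1$ \citep{mmrr}. In both cases the dimension is less than half the number of items.

\subsection{Motivating Questions}

\begin{itemize}
\item \textbf{Q1} (Worst Case): What are $\mathrm{trip}(n)$ and $\mathrm{ord}(n)$? Does restricting attention to triplets save any dimensions?
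\item \textbf{Q2} (Unit Vectors): What changes if the embedding is normalized, so that items are compared by cosine similarity?
\item \textbf{Q3} (Typical Case): Is $n/2$ at least the right answer for most instances?
\item \textbf{Q4} (Partial Information): How many dimensions can be forced by a limited set of triplets?
\end{itemize}

\subsection{Our Results}

\begin{itemize}
\item (R1) For every $n\ge3$ we have $\mathrm{trip}(n)=\mathrm{ord}(n)=n-2$ (Theorem~\ref{th:main}). The lower bound is the new part, and it is our main result.
\item (R2) For unit vectors the worst-case dimension is exactly $n-1$, so no dimension reduction is possible in the worst case (Theorem~\ref{th:sphere}).
\item (R3) All but an $e^{-n^2}$ fraction of the triplet orders need dimension $n-O(n/\sqrt{\log n})$ (Theorem~\ref{th:typical}).
\item (R4) The worst-case dimension for $m$ consistent triplets is either $\lfloor(\sqrt{8m+1}-1)/2\rfloor$ or one less (Theorem~\ref{th:m}). We also get a lower bound of $k-1$ for the rankings made by $k$ terminals, and for top-$k$ nearest neighbors (Theorem~\ref{th:local}).
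\end{itemize}

\subsection{Our Techniques}

Let $D$ be the matrix of squared distances of an embedding. On vectors whose coordinates sum to zero, the form $x^\top Dx$ is nonpositive, and it vanishes exactly on the affine dependencies of the points \citep{schoenberg}. An embedding in $\R^{n-3}$ therefore makes the top eigenvalue of this form a multiple eigenvalue. We show that \eqref{eq:star} forces it to be simple.

To do so, we maximize the Rayleigh quotient only over vectors whose positive coordinates all precede their negative coordinates. Comparing suitable rows of the matrix shows that a maximizer cannot lie on the boundary of this nonconvex cone. It is thus a local maximizer of the unrestricted quotient, and hence a top eigenvector. If the top eigenspace had dimension two or more, we could rotate this eigenvector to its negative inside the eigenspace. On the way it would cross the boundary of the cone, which we have just excluded.

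The link between the signs of an eigenvector and the simplicity of its eigenvalue is classical. It underlies the Perron--Frobenius theorem and the oscillation theory of \citet{gk}. A related result is that of \citet{abh} on monotone Fiedler vectors of Robinson matrices, whose entries decrease away from the diagonal as ours do. Their result concerns the Laplacian, which is a different operator from the one needed here. Our additions are the choice of the order \eqref{eq:star} and the boundary argument of Lemma~\ref{lem:boundary}.

Result (R3) has a separate proof. It follows the counting method of \citet{bilu} and \citet{ci}, but removes the rigid motions before counting.

\subsection{Further Motivation and Related Work}

Regarding Q2, learned representations are often normalized to unit length; ordinal embedding into spheres is studied by \citet{coda}. Regarding Q4, \citet{acfy} showed that the worst-case Euclidean dimension for $m$ triplets is $\Theta(\sqrt m)$, and they also studied embeddings that preserve nearest neighbors. Terminal and top-$k$ ordinal embeddings were introduced by \citet{ci}. The complementary question of how many triplets can be satisfied when the dimension is too small is studied by \citet{acl}.

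\section{Preliminaries}

Throughout, $n\ge3$, the norm is Euclidean, $e_1,\dots,e_n$ is the standard basis of $\R^n$, and $\one$ is the all-ones vector. We write $[n]=\{1,\dots,n\}$ and
\[
H=\Big\{x\in\R^n:\sum_i x_i=0\Big\}.
\]

\begin{definition}[Triplet Dimension, Ordinal Dimension]\label{def:dim}
Let $X=([n],\delta)$ be a tie-free metric space. Points $p_1,\dots,p_n\in\R^d$ form a \emph{triplet embedding} of $X$ if, for all distinct $i,j,k$,
\[
\delta(i,j)<\delta(i,k)\iff\norm{p_i-p_j}<\norm{p_i-p_k}.
\]
They form an \emph{ordinal embedding} if the same equivalence holds for any two pairs of items, whether or not they share an item. The \emph{triplet dimension} and the \emph{ordinal dimension} of $X$ are the least $d$ for which the respective embedding exists.
\end{definition}

The points of a triplet embedding are distinct, because any third point is at different distances from $p_j$ and $p_k$.

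\begin{remark}[Ties]
The lower bounds of \citet{bilu} and \citet{ci} concern strict orders, as ours do. If ties had to be reproduced as equalities, the equilateral metric would trivially need $n-1$ dimensions. If ties may be broken at will, the worst case is the same as for tie-free metrics.
\end{remark}

We use two elementary facts. The first follows by expanding the squares.

\begin{fact}\label{fact:form}
If $D_{ij}=\norm{p_i-p_j}^2$ and $x\in H$, then $x^\top Dx=-2\norm{\sum_i x_ip_i}^2$.
\end{fact}

The second holds because the positive and the negative coordinates of a vector in $H$ have the same total absolute value.

\begin{fact}\label{fact:weights}
Let $x\in H\setminus\{0\}$ and $w\in\R^n$. If $w_j>w_k$ whenever $x_j>0>x_k$, then $\sum_i w_ix_i>0$.
\end{fact}

Finally, we record the known upper bound, together with its version for unit vectors. For completeness, Appendix~\ref{app:proofs} contains the standard proof.

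\begin{fact}[cf.~\citealp{guttman,lingoes}]\label{fact:upper}
Every tie-free metric on $n$ points has an ordinal embedding in $\R^{n-2}$, and an ordinal embedding by unit vectors in $\R^{n-1}$.
\end{fact}

\section{Preserving All Triplets and the Exact Triplet Dimension}

In this section we prove the main theorem, and then give its counterparts for unit vectors and for typical instances. The hard instance is $X_n=([n],\delta)$, where
\[
\delta(i,j)=\delta(j,i)=2-\frac jn+\frac i{n^2}\qquad\text{for } 1\le i<j\le n.
\]
These values lie in $(1,2)$, so $\delta$ is a metric. From longest to shortest, the pairs are
\begin{equation}\label{eq:chain}
\{1,2\};\quad \{2,3\},\{1,3\};\quad \{3,4\},\{2,4\},\{1,4\};\quad\dots;\quad\{n-1,n\},\dots,\{1,n\}.
\end{equation}
In particular, $X_n$ is tie-free and satisfies \eqref{eq:star}.

\subsection{Tight Lower Bound for Exact Triplet Preservation}\label{sec:exact}

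\begin{theorem}\label{th:main}
For every $n\ge3$, any triplet embedding of $X_n$ in $\R^d$ has $d\ge n-2$. Consequently,
\[
\mathrm{trip}(n)=\mathrm{ord}(n)=n-2.
\]
\end{theorem}

We say that a symmetric $n\times n$ matrix $M$ \emph{satisfies} \eqref{eq:star} if $M_{ij}>M_{jk}>M_{ik}$ for all $i<j<k$. This condition does not involve the diagonal. The proof uses two sets of vectors.

\begin{definition}[Vectors with One Sign Change]
Let
\begin{align*}
C&=\{x\in H\setminus\{0\}:\ \text{there are no } i<j \text{ with } x_i<0<x_j\},\\
U&=\{x\in H:\ \text{for some } s\in[n],\ x_i>0 \text{ for all } i<s \text{ and } x_i<0 \text{ for all } i>s\}.
\end{align*}
\end{definition}

The coordinate $x_s$ in the definition of $U$ is unrestricted. The following properties are immediate:
\begin{itemize}
\item $C$ is closed in $H\setminus\{0\}$, is invariant under positive scaling, and contains $e_i-e_j$ for all $i<j$.
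\item $U$ is open in $H$, and $U\subseteq C$.
\item If $x\in C$ then $-x\notin C$, because $x$ has both a positive and a negative coordinate.
\end{itemize}

\medskip\noindent\textbf{Maximizers Avoid the Boundary.} The order \eqref{eq:star} enters through the following lemma.

\begin{lemma}\label{lem:boundary}
Let $M$ be a symmetric matrix that satisfies \eqref{eq:star} and has $M_{ii}\le M_{ij}$ for all $i\ne j$. Suppose that $y^\top My\le0$ for all $y\in C$. Then every $x\in C$ with $x^\top Mx=0$ belongs to $U$.
\end{lemma}

\begin{proof}
Call an ordered pair $(u,v)$ of distinct indices \emph{admissible} if $x+\varepsilon(e_u-e_v)\in C$ for all small $\varepsilon>0$. The value of the quadratic form at this vector is $2\varepsilon(e_u-e_v)^\top Mx+O(\varepsilon^2)$. So every admissible pair satisfies
\begin{equation}\label{eq:first}
\sum_j w_jx_j\le0,\qquad\text{where } w_j=M_{uj}-M_{vj}.
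\end{equation}
Let $a$ be the last index with $x_a>0$, and let $b$ be the first index with $x_b<0$. Since $x\in C$, we have $a<b$. We exclude three patterns of zeros in $x$. For each, we find an admissible pair for which Fact~\ref{fact:weights} contradicts \eqref{eq:first}.

\medskip\noindent\emph{Case 1: $x_u=0$ for some $u<a$.} The pair $(u,a)$ is admissible. Put $w_j=M_{uj}-M_{aj}$.
\begin{itemize}
\item If $j<a$ and $j\ne u$, then $a$ is the largest of the indices $u,j,a$, so \eqref{eq:star} gives $w_j>0$.
\item If $j=a$, then $w_a=M_{ua}-M_{aa}\ge0$.
\item If $j>a$, then \eqref{eq:star} for $u<a<j$ gives $w_j<0$.
\end{itemize}
Thus $w$ is nonnegative where $x$ is positive, and negative where $x$ is negative. This contradicts \eqref{eq:first}.

\medskip\noindent\emph{Case 2: $x_v=0$ for some $v>b$.} The pair $(b,v)$ is admissible. Put $w_j=M_{bj}-M_{vj}$. Take any $j,k$ with $x_j>0>x_k$, so that $j<b\le k$ and $k\ne v$. By \eqref{eq:star} for $j<b<v$, we have $w_j>0$. We check that $w_k<w_j$.
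\begin{itemize}
\item If $k=b$, then $w_k=M_{bb}-M_{bv}\le0$.
\item If $k>v$, then \eqref{eq:star} for $b<v<k$ gives $w_k<0$.
\item If $b<k<v$, then \eqref{eq:star} for $j<b<k$ gives $M_{bk}<M_{jb}$, and \eqref{eq:star} for $j<k<v$ gives $M_{kv}>M_{jv}$. Hence
\[
w_k=M_{bk}-M_{kv}<M_{jb}-M_{jv}=w_j.
\]
\end{itemize}
Again Fact~\ref{fact:weights} contradicts \eqref{eq:first}.

\medskip\noindent\emph{Case 3: $b\ge a+3$.} Put $u=a+1$ and $v=a+2$. Then $x_u=x_v=0$ and $(u,v)$ is admissible. For $j\le a$, condition \eqref{eq:star} for $j<u<v$ gives $w_j>0$. For $j\ge b$, condition \eqref{eq:star} for $u<v<j$ gives $w_j<0$. This contradicts \eqref{eq:first} once more.

\medskip
Since none of these cases occurs, we have $x_i>0$ for all $i\le a$, $x_i<0$ for all $i\ge b$, and $b\le a+2$. So $x\in U$, with $s=a+1$.
\end{proof}

\medskip\noindent\textbf{The Top Eigenvalue Is Simple.} We now pass from the cone $C$ to the whole hyperplane $H$.

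\begin{lemma}\label{lem:simple}
Let $D$ be a symmetric matrix with zero diagonal that satisfies \eqref{eq:star}. Then the maximizers of $y^\top Dy/\norm y^2$ over $H\setminus\{0\}$ are the nonzero multiples of a single vector $x\in C$.
\end{lemma}

\begin{proof}
The unit vectors in $C$ form a nonempty compact set. Let $x$ maximize $y^\top Dy$ over this set, let $\lambda$ be the maximum, and put $M=D-\lambda I$. Then $y^\top My\le0$ for all $y\in C$, and $x^\top Mx=0$. Taking $y=e_i-e_j$ with $i<j$ gives $-2\lambda-2D_{ij}\le0$. Hence $M_{ii}=M_{jj}=-\lambda\le M_{ij}$, and $M$ meets the hypotheses of Lemma~\ref{lem:boundary}. In particular, $x\in U$.

Fix any $y\in H$. Since $U$ is open in $H$ and contained in $C$, for all small $\varepsilon$ of either sign we have
\[
0\ge(x+\varepsilon y)^\top M(x+\varepsilon y)=2\varepsilon\,x^\top My+\varepsilon^2\,y^\top My.
\]
This forces $x^\top My=0$ and $y^\top My\le0$. So the form of $M$ is negative semidefinite on all of $H$, and $\lambda$ is the maximum of the quotient over $H\setminus\{0\}$. The maximizers are the nonzero elements of
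\[
K=\{y\in H:\ y^\top My=0\},
\]
which is a linear subspace because the form is semidefinite.

By Lemma~\ref{lem:boundary}, $K\cap C=K\cap U$. This set is therefore both closed and open in $K\setminus\{0\}$. It contains $x$ but not $-x$, so $K\setminus\{0\}$ is disconnected. A real vector space of dimension at least two remains connected when the origin is removed. Hence $K$ is the line spanned by $x$.
\end{proof}

\medskip\noindent\textbf{From Eigenvalues to Dimension.} It remains to apply Lemma~\ref{lem:simple} to an embedding.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $p_1,\dots,p_n\in\R^d$ be a triplet embedding of $X_n$, and put $D_{ij}=\norm{p_i-p_j}^2$. Both inequalities in \eqref{eq:star} are triplet comparisons, so $D$ satisfies \eqref{eq:star}. Consider the space of affine dependencies
\[
L=\Big\{y\in H:\ \sum_i y_ip_i=0\Big\},\qquad \dim L\ge n-1-d.
\]
By Fact~\ref{fact:form}, we have $y^\top Dy\le0$ on $H$, with equality exactly on $L$. If $L\ne\{0\}$, then its nonzero elements are precisely the maximizers in Lemma~\ref{lem:simple}, so $L$ is a line. In every case $\dim L\le1$, which gives $d\ge n-2$. Together with Fact~\ref{fact:upper}, we obtain
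\[
n-2\le\mathrm{trip}(n)\le\mathrm{ord}(n)\le n-2.\qedhere
\]
\end{proof}

\begin{remark}
The proof uses only \eqref{eq:star}, which every subset of the items inherits. So for $d\ge1$, any map from $X_n$ to $\R^d$ fails on some triplet inside \emph{every} set of $d+3$ items. In particular, discarding $t\le n-3$ outliers saves exactly $t$ dimensions.
\end{remark}

\subsection{Tight Lower Bound for Unit Vectors}\label{sec:sphere}

The sign pattern in Lemma~\ref{lem:simple} also shows that an embedding of $X_n$ in $\R^{n-2}$ never lies on a sphere.

\begin{theorem}\label{th:sphere}
In any triplet embedding of $X_n$ by unit vectors of $\R^d$, the points are affinely independent, so $d\ge n-1$. By Fact~\ref{fact:upper}, this bound is optimal.
\end{theorem}

\begin{proof}
Define $D$ and $L$ as in the previous proof, and suppose that $L\ne\{0\}$. By Lemma~\ref{lem:simple}, $L$ is spanned by some $x\in C$. Let $b$ be the first index with $x_b<0$. Since the points are unit vectors and $x\in L$,
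\[
\sum_j D_{bj}x_j=\sum_j\big(2-2\langle p_b,p_j\rangle\big)x_j=0.
\]
Now take any $j,k$ with $x_j>0>x_k$, so that $j<b\le k$. If $k>b$, then $D_{bj}>D_{bk}$ by \eqref{eq:star}. If $k=b$, then $D_{bj}>0=D_{bk}$ because the points are distinct. Fact~\ref{fact:weights} gives $\sum_jD_{bj}x_j>0$, a contradiction.
\end{proof}

\subsection{Lower Bound for Almost All Triplet Orders}\label{sec:typical}

The \emph{triplet order} of a tie-free metric on $[n]$ is the list of outcomes of all its triplet comparisons. The counting proof of \citet{ci} applies to almost all triplet orders. In that regime too, the constant $\frac12$ can be replaced by $1$.

\begin{theorem}\label{th:typical}
For $1\le d\le n-2$, the fraction of triplet orders on $[n]$ that have a triplet embedding in $\R^d$ is at most
\[
\exp\left(3n^2-\binom{n-d}{2}\ln n\right).
\]
In particular, this fraction is at most $e^{-n^2}$ whenever $d\le n-1-3n/\sqrt{\ln n}$.
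\end{theorem}

\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

\section{Preserving Partial Sets of Triplets}\label{sec:partial}

We now apply Theorem~\ref{th:main} when only some of the triplets have to be preserved.

\subsection{Upper and Lower Bounds for $m$ Triplets}

Call a set of triplet comparisons \emph{consistent} if some tie-free metric satisfies all of them. Let $f(m)$ be the least $d$ such that every consistent set of at most $m$ triplets, on any number of items, can be satisfied in $\R^d$. Put
\[
r(m)=\max\left\{r:\binom{r+1}{2}\le m\right\}=\left\lfloor\frac{\sqrt{8m+1}-1}{2}\right\rfloor.
\]
The next theorem sharpens the estimate $f(m)=\Theta(\sqrt m)$ of \citet{acfy}.

\begin{theorem}\label{th:m}
For every $m\ge2$ we have $r(m+1)-1\le f(m)\le r(m)$. In particular, $f(m)=d$ when $m=\binom{d+2}{2}-1$ and $d\ge1$.
\end{theorem}

The upper bound is a direct application of a standard rank bound for semidefinite programs.

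\begin{fact}[\citealp{barvinok,pataki}]\label{fact:bp}
If a system of $m$ linear equations in a real symmetric matrix has a positive semidefinite solution, then it has a positive semidefinite solution of rank at most $r(m)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th:m}]
By Fact~\ref{fact:upper}, a consistent set of triplets is satisfied by some Euclidean points $p_i$. For each triplet in the set, the gap $\norm{p_i-p_k}^2-\norm{p_i-p_j}^2$ is a linear function of their Gram matrix. Fact~\ref{fact:bp} gives a Gram matrix of rank at most $r(m)$ with the same gaps. Hence $f(m)\le r(m)$.

For the lower bound, let $n=r(m+1)+1\ge3$, so that $\binom n2-1\le m$. Any two consecutive pairs in the list \eqref{eq:chain} share an item. Indeed, the pairs in the block $\{j-1,j\},\dots,\{1,j\}$ all contain $j$, and so does the first pair $\{j,j+1\}$ of the next block. The $\binom n2-1$ comparisons between consecutive pairs are therefore triplets. They are consistent, and by transitivity any points satisfying them form a triplet embedding of $X_n$. Theorem~\ref{th:main} gives $f(m)\ge n-2=r(m+1)-1$.

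Finally, if $m=\binom{d+2}2-1$, then $r(m)=d$ and $r(m+1)=d+1$.
\end{proof}

\subsection{Lower Bounds for Terminals and Top-$k$-NNs}

\begin{theorem}\label{th:local}
For all $2\le k\le n-1$, there are a tie-free metric on $n$ items and a set of $k$ terminals for which each of the following tasks needs at least $k-1$ dimensions:
\begin{itemize}
\item[(a)] preserving, for each terminal, its ranking of all other items, including the other terminals;
\item[(b)] preserving, for each item, its ranking of its own $k$ nearest neighbors.
\end{itemize}
\end{theorem}

\begin{proof}
Start with $X_{k+1}$ and add $n-k-1$ items. Give the new pairs distinct distances that lie strictly between the diameter of $X_{k+1}$ and $2$. All distances are in $(1,2)$, so the result is a tie-free metric. Let the terminals be $2,\dots,k+1$.

No comparison in \eqref{eq:star} is anchored at item $1$, so an embedding as in (a) satisfies \eqref{eq:star} on $[k+1]$. The $k$ nearest neighbors of an item of $[k+1]$ are the other items of $[k+1]$, so the same holds for an embedding as in (b). Condition \eqref{eq:star} determines all triplet comparisons within $[k+1]$, and Theorem~\ref{th:main} applies.
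\end{proof}

\begin{remark}
For $k=\lambda n$, the count in the proof of \citet[Theorem~4.5]{ci} concerns the rankings in (a) and gives about $k(1-\lambda/2)$. Our bound for (a) is within one of optimal. Indeed, the pairs that contain a terminal form a $k$-tree, and \citet{mmrr} show that every order on the edges of a $k$-tree is realizable in $\R^k$. Part (a) makes no claim about the variant that ignores distances between terminals; that is the bipartite problem of \citet{am} and \citet{mrr}.
\end{remark}

\section{Conclusion}

For metrics without ties, the worst-case triplet dimension and the worst-case ordinal dimension both equal $n-2$, and both become $n-1$ for unit vectors. One explicit order attains all of these values. It also determines the dimension needed for $m$ triplets to within one. Two questions remain. The first is the exact value of $f(m)$ for every $m$. The second is the number of dimensions that a typical triplet order can save, for which we have only proved the upper bound $O(n/\sqrt{\log n})$.

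\appendix
\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Fact~\ref{fact:upper}]
We follow the additive-constant argument of \citet{lingoes}. Let $\Delta$ be the matrix with entries $\delta(i,j)$. Let $\mu$ be the maximum of $x^\top\Delta x$ over unit vectors $x\in H$, and let $P$ be the orthogonal projection onto $H$. For $t\ge\mu$, put
\[
D=\Delta+t(\one\one^\top-I),\qquad G=-\tfrac12PDP.
\]
For $x\in H$ we have $x^\top Dx=x^\top\Delta x-t\norm x^2\le0$. So $G$ is positive semidefinite. Its rank is at most $n-2$ if $t=\mu$, and exactly $n-1$ if $t>\mu$. Write $G$ as the Gram matrix of points $p_1,\dots,p_n\in\R^{\operatorname{rank}G}$. For $i\ne j$,
\[
\norm{p_i-p_j}^2=(e_i-e_j)^\top G(e_i-e_j)=D_{ij}=\delta(i,j)+t,
\]
so the points form an ordinal embedding.

The choice $t=\mu$ proves the first claim. For $t>\mu$, Fact~\ref{fact:form} shows that the points are affinely independent in $\R^{n-1}$. They therefore lie on a sphere, and a translation and a scaling turn it into the unit sphere.
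\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
We use the theorem of \citet{warren} in the following form: if $q\ge\ell\ge1$, then $q$ real polynomials of degree at most two in $\ell$ variables have at most $(8eq/\ell)^\ell$ sign patterns with no zero entry. We also use the inequality $z\ln(Z/z)\le Z/e$, valid for all $z,Z>0$. Put $N=\binom n2$.

\medskip\noindent\emph{All triplet orders.} For each $j$, choose freely how item $j$ ranks the items $1,\dots,j-1$. Choices for different $j$ involve disjoint sets of pairs, so they can be realized together by distinct distances in $(1,2)$. As in \citet{ci}, the number $T$ of triplet orders is therefore at least $\prod_{i=1}^{n-1}i!$. Hence
\[
\ln T\ge\sum_{i=1}^{n-1}(i\ln i-i)\ge\sum_{i=1}^{n-1}\Big(i\ln n-\frac ne-i\Big)\ge N\ln n-n^2.
\]

\medskip\noindent\emph{Triplet orders realizable in $\R^d$.} After applying an isometry, we may assume that $p_1=0$ and that each $p_i$ lies in the span of the first $\min(i-1,d)$ coordinate vectors. The number of remaining variables is
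\[
\ell=\sum_{i=0}^{n-1}\min(i,d)=N-\binom{n-d}2.
\]
The triplet order is determined by the signs of the $q=n\binom{n-1}2=(n-2)N\ge\ell$ polynomials $\norm{p_i-p_j}^2-\norm{p_i-p_k}^2$, none of which vanishes at a triplet embedding. So the number $T_d$ of triplet orders realizable in $\R^d$ satisfies
\[
\ln T_d\le\ell\ln\frac{8enN}{\ell}\le\ell\ln n+N\ln(8e)+\frac Ne\le\ell\ln n+2n^2.
\]
Subtracting the two estimates gives $\ln(T_d/T)\le3n^2-\binom{n-d}2\ln n$.

If $n-d-1\ge3n/\sqrt{\ln n}$, then $\binom{n-d}2\ln n\ge\frac92n^2$, and the last claim follows.
\end{proof}

\end{document}
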